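\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Nonlinear onset of yield stress flow in random networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A yield stress fluid passes through a throat of a porous medium only when the pressure drop exceeds a local threshold, and the medium as a whole conducts only above a critical pressure gradient. Two incompatible descriptions of the flux at a small excess gradient $\delta$ are in use. The classical generalized Darcy law copies the local rheology, so that the flux of a Bingham fluid is proportional to $\delta$. Network simulations, beginning with those of Roux and Herrmann in 1987, find instead a power $\delta^\beta$ with $\beta>1$.

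We prove that the onset is nonlinear for undirected networks on $\Z^d$, in every dimension $d\ge2$ and every direction, when the thresholds are independent with a bounded density and an exponential moment. Up to logarithms, the flux lies between $\delta^{2d-1}$ and $\delta^{2-1/d}$. In the plane it lies between $\delta^{5/2}$ and $\delta^{3/2}$ in almost every direction. Similar bounds hold for any local flow law. The main step shows that the channels able to carry flow are sparse, by a change of measure adapted to the forest of shortest paths.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Flow with thresholds}

In a pore network, the vertices $x\in\Z^d$ are pores at pressure $p_x$ and the nearest-neighbor edges $e=\{x,y\}$ are throats. A yield stress fluid in such a network obeys
\begin{equation}\label{eq:model}
 q_{xy}=\sigma_e\, f\big(|p_x-p_y|-\tau_e\big)\,\sgn(p_x-p_y),\qquad \sum_{y\sim x}q_{xy}=0 .
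\end{equation}
Here $q_{xy}$ is the flow rate from $x$ to $y$, $\sigma_e>0$ is a conductance, and $\tau_e\ge0$ is the pressure drop needed to open the throat. The function $f$ vanishes on $(-\infty,0]$ and encodes the rheology. The usual choices for $s>0$ are $f(s)=s$ for a Bingham fluid and $f(s)=s^a$ for a Herschel--Bulkley fluid. The same equations describe resistors with voltage thresholds \cite{RH}, and they model two-phase flow when the thresholds are capillary \cite{SH}.

A large sample carries no flow until the mean pressure gradient reaches a critical value. Let $\delta$ be the excess over that value and $Q$ the mean flux. A long tradition writes the pressure gradient as the sum of a yield term and a viscous term \cite{AP,CCC,Pascal}; see \cite{Chap1,Chap2} for recent laws of this form. This amounts to
\begin{equation}\label{eq:classical}
 |Q|\approx k\,f(\delta)
\end{equation}
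with a permeability $k>0$. For \eqref{eq:model} with identical throats and a gradient along an axis, \eqref{eq:classical} is exact.

Roux and Herrmann \cite{RH} simulated \eqref{eq:model} on the square lattice with $f(s)=s$ and random thresholds. They reported
\begin{equation}\label{eq:RH}
 |Q|\approx \delta^{\beta},\qquad \beta>1,
\end{equation}
with $\beta$ close to $2$, and called the effect disorder-induced nonlinear conductivity. It has since been observed in pore-scale simulations \cite{TB} and in large directed networks \cite{LDRT}, and a mean-field calculation supports it \cite{SH}. The explanation offered is that the fluid moves along a few channels, whose number grows with the pressure. Schimmenti et al.\ \cite{Tree} analyzed this mechanism on a tree and singled out finite dimensions as the next challenge. Undirected planar networks were recently studied numerically in \cite{AHRT}. To our knowledge, there has been no proof that \eqref{eq:classical} fails for these networks in any dimension.

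\subsection{Effective flow law}

Homogenization provides a macroscopic flow law with a threshold; for Bingham fluids in periodic media, see \cite{BM,LSP}. The law is defined by a cell problem, which does not by itself reveal how the flow starts. In this paper we decide between \eqref{eq:classical} and \eqref{eq:RH} for independent random throats. Theorem \ref{thm:main} states that, for all $d\ge2$ and uniformly in the direction of the gradient,
\begin{equation}\label{eq:intro}
 c\,f(c\delta)\Big(\frac{\delta}{|\log\delta|}\Big)^{2(d-1)}\ \le\ |Q|\ \le\ C f(8\delta)\,\big(\delta|\log\delta|\big)^{1-\frac1d}.
\end{equation}
Thus the permeability vanishes at the threshold, at a rate lying between two powers of $\delta$. For a Bingham fluid, any exponent in \eqref{eq:RH} satisfies $\beta\ge2-1/d$. We do not prove that $\beta$ exists, or that it equals $2$ in the plane.

The critical gradient is determined by first-passage percolation with edge weights $\tau_e$. The flow just above it is carried by paths whose weight per step is within $O(\delta)$ of the optimum. Section \ref{sec:var} makes this connection through a variational principle for conserved currents, and constructs the effective law by subadditivity, as in \cite{DM}. Section \ref{sec:lower} obtains the lower bound in \eqref{eq:intro} from a trial current, using the estimates of Kesten \cite{Kesten} and Alexander \cite{Alexander}.

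The upper bound requires showing that nearly optimal paths are \emph{sparse}. Results in this direction for exact geodesics in the plane include \cite{AHH,DEP} and the recently announced absence of bigeodesics \cite{OpenAI}. Our paths are not geodesics, and when $d\ge3$ they can pass one another without meeting. Moreover, the standard way of perturbing the weights \cite{NP,WA} acts on a region chosen in advance, whereas we have little control on where the channels go.

In Section \ref{sec:upper} we let the medium choose the region. We grow the forest of shortest paths from the inlet, and lower the thresholds slightly on the descendants of one vertex as they are discovered. If a channel starts at that vertex, the descendants follow it, get ahead of the rest of the forest, and take over a wide tube. Few vertices of a forest can have so many descendants, and the change of law is too small to make this much more likely. Comparing two laws on an explored cluster goes back to Newman's inequality between percolation exponents \cite{Newman}; see also \cite{DMu}. The picture of a faster species invading a slower one is that of competing growth \cite{HP}. Section \ref{sec:finite} treats a finite sample between two electrodes and comments on the value of $\beta$.

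\section{Variational formulation and effective flux}\label{sec:var}

Throughout, $d\ge2$ and the pairs $(\tau_e,\sigma_e)$ are independent and identically distributed. We assume that $\tau_e\ge0$ has a density bounded by $\rho<\infty$, that $\E e^{t\tau_e}<\infty$ for some $t>0$, and that $0<\sigma_-\le\sigma_e\le\sigma_+<\infty$. The two entries of a pair may be dependent, as they are when both are functions of a throat radius. Uniform and exponential thresholds are covered.

The function $f$ is an increasing homeomorphism of $[0,\infty)$, extended by zero to negative arguments. We set
\[
 F(s)=\int_0^s f,\qquad F^*(j)=\int_0^j f^{-1}\quad (j\ge0).
\]
Unless stated otherwise, constants $c,C>0$ and the meaning of ``small'' depend only on $d$ and the law of $(\tau_e,\sigma_e)$. In particular they do not depend on $f$. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms. Paths are self-avoiding, $|\gamma|$ is the number of edges of $\gamma$, and $\tau(\gamma)=\sum_{e\in\gamma}\tau_e$.

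\subsection{Pressures and currents}

Let $\Lambda=\{0,\dots,L\}^d$, and let $\partial\Lambda$ be the set of its vertices with a coordinate equal to $0$ or $L$. It is convenient to work with $u=-p$. We impose a gradient $P\in\R^d$ through the condition $u_x=P\cdot x$ on $\partial\Lambda$, and define
\begin{equation}\label{eq:primal}
 M_L(P)=\min\Big\{\sum_{e=\{x,y\}\subset\Lambda}\sigma_eF\big(|u_y-u_x|-\tau_e\big):\ u_x=P\cdot x\text{ on }\partial\Lambda\Big\}.
\end{equation}
A \emph{conserved current} is an antisymmetric function $q_{xy}$ on the oriented edges of $\Lambda$ such that $\sum_yq_{xy}=0$ for $x\notin\partial\Lambda$. Its total flux is $\aver q=\sum_{\{x,y\}}q_{xy}(y-x)\in\R^d$.

\begin{lemma}\label{lem:dual}
The minimizers in \eqref{eq:primal} are the solutions of \eqref{eq:model} with the above boundary condition. They share the same current $q$, which is the unique maximizer over conserved currents in
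\begin{equation}\label{eq:dual}
 M_L(P)=\max_q\Big\{P\cdot\aver q-\sum_e\Big(\tau_e|q_e|+\sigma_eF^*\big(|q_e|/\sigma_e\big)\Big)\Big\}.
\end{equation}
The function $M_L$ is convex, and $\aver q$ is a subgradient of $M_L$ at $P$.
\end{lemma}

\begin{proof}
The functional in \eqref{eq:primal} is convex, coercive and $C^1$, and \eqref{eq:model} is its Euler--Lagrange equation. For any admissible $u$ and any conserved $q$, summation by parts gives $\sum q_{xy}(u_y-u_x)=P\cdot\aver q$. On each edge, Young's inequality gives
\[
 q_{xy}(u_y-u_x)\le\sigma_eF\big(|u_y-u_x|-\tau_e\big)+\tau_e|q_e|+\sigma_eF^*\big(|q_e|/\sigma_e\big),
\]
with equality when $q$ and $u$ are related by \eqref{eq:model}. This proves \eqref{eq:dual}. The maximizer is unique by strict concavity. Finally, \eqref{eq:dual} expresses $M_L$ as a maximum of affine functions with slopes $\aver q$.
\end{proof}

\subsection{Effective potential}

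\begin{proposition}\label{prop:limit}
There is a deterministic convex function $\Psi:\R^d\to[0,\infty)$ such that $L^{-d}M_L(P)\to\Psi(P)$ for all $P$, almost surely and in expectation. Almost surely, the mean fluxes $L^{-d}\aver q$ remain bounded, and all their limit points belong to the subdifferential $\partial\Psi(P)$.
\end{proposition}

\begin{proof}
Define the minimum \eqref{eq:primal} on every box with integer corners. The choice $u_x=P\cdot x$ bounds it by $\sigma_+F(|P|)$ times the number of edges. If a box is tiled by smaller boxes, their minimizers agree on common faces and can be glued, so the minimum is subadditive. The theorem of Akcoglu and Krengel \cite{AK} gives almost sure convergence to a constant for each rational $P$. Convexity extends this to locally uniform convergence in $P$, which implies the statement on subgradients. The expectations converge by bounded convergence.
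\end{proof}

We call any $Q\in\partial\Psi(P)$ an \emph{effective flux} at $P$. It equals $\nabla\Psi(P)$ for almost every $P$, and our bounds will hold for every choice.

\subsection{Yield set}

Let $T(x,y)$ be the infimum of $\tau(\gamma)$ over paths from $x$ to $y$, and $T_\Lambda(x,y)$ the minimum over paths in $\Lambda$. Under our assumptions the time constant $\mu(x)=\lim_n n^{-1}\E T(0,nx)$ extends to a norm on $\R^d$; see \cite{ADH}. The \emph{yield set} is the convex body with support function $\mu$:
\[
 K=\{P\in\R^d:\ P\cdot x\le\mu(x)\text{ for all }x\in\R^d\}.
\]
We will see that $\Psi$ vanishes exactly on $K$.

We use two published estimates, due to Kesten \cite{Kesten} and Alexander \cite{Alexander} respectively; see also \cite[Chapter 3]{ADH}. For $x\in\Z^d$ with $|x|\ge2$,
\begin{gather}
 \PP\big(|T(0,x)-\E T(0,x)|\ge t|x|^{1/2}\big)\le Ce^{-ct}\qquad(0\le t\le c|x|),\label{eq:kesten}\\
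 \mu(x)\le\E T(0,x)\le\mu(x)+C|x|^{1/2}\log|x|.\label{eq:alexander}
\end{gather}

\begin{lemma}\label{lem:shape}
For $n\ge2$, with probability at least $1-Cn^{-2}$,
\[
 |T(x,y)-\mu(y-x)|\le C\sqrt n\log n\qquad\text{for all }x,y\in[-n,n]^d\cap\Z^d .
\]
\end{lemma}

\begin{proof}
By the exponential moment and Markov's inequality, there is a constant $b\ge1$ such that every fixed path $\gamma$ satisfies
\begin{equation}\label{eq:b}
 \PP\big(\tau(\gamma)>b(|\gamma|+r)\big)\le e^{-r}\qquad(r\ge0).
\end{equation}
For $|x-y|\le\sqrt n$, apply this to a shortest lattice path with $r=\sqrt n$. For the other pairs, apply \eqref{eq:alexander} and \eqref{eq:kesten}, with $t$ a large multiple of $\log n$. Then sum over the $O(n^{2d})$ pairs.
\end{proof}

\subsection{Regular edges}

Let $\Phi$ be the standard normal distribution function. We write $\tau_e=g(\xi_e)$, where the $\xi_e$ are independent standard normal variables and $g(t)$ is the quantile of $\tau_e$ at level $\Phi(t)$. The bound on the density gives
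\[
 g(t)\ge\Phi(t)/\rho,\qquad g(t)-g(t')\ge\big(\Phi(t)-\Phi(t')\big)/\rho\quad(t\ge t').
\]
Fix $t_0>0$ such that $\PP(|\xi_e|>t_0)\le(12d)^{-2}$. We call $e$ \emph{regular} if $|\xi_e|\le t_0$, and denote by $N(\gamma)$ the number of regular edges of $\gamma$. With $m=g(-t_0-1)>0$ and $C_0=\rho/\Phi'(t_0+1)$, every regular edge satisfies
\begin{equation}\label{eq:regular}
 m\le g(\xi_e-\theta)\le\tau_e-\theta/C_0\qquad(0\le\theta\le1).
\end{equation}

\begin{lemma}\label{lem:peierls}
The probability that some path $\gamma$ with $k$ edges from a given vertex has $N(\gamma)<k/2$ is at most $3^{-k}$.
\end{lemma}

\begin{proof}
There are at most $(2d)^k$ paths, and at most $2^k$ choices for the set of irregular edges of each. A given set of at least $k/2$ edges is irregular with probability at most $(12d)^{-k}$.
\end{proof}

\section{Lower bounds on the effective potential}\label{sec:lower}

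By \eqref{eq:dual}, any conserved current bounds $\Psi$ from below. We superpose geodesics that are long enough for the work of the pressure to exceed their total threshold.

The bound improves when we know how far the geodesics wander. Call $P_0\in\partial K$ a \emph{round point} if some closed ball of positive radius contained in $K$ contains $P_0$. Almost every point of the boundary of a convex body is round \cite{McMullen}. At such points we use the estimate on wandering of Newman and Piza \cite{NP}, whose short proof we include.

\begin{proposition}\label{prop:lower}
Let $\nu$ be an outer unit normal to $K$ at $P_0\in\partial K$. Let $|P-P_0|\le1$, and assume that $\eta=(P-P_0)\cdot\nu$ is positive and small. Then
\begin{equation}\label{eq:lower}
 \Psi(P)\ge c\,\eta f(c\eta)\,\eta^{2(d-1)}|\log\eta|^{-2(d-1)}.
\end{equation}
If $P_0$ is round, the factor $\eta^{2(d-1)}$ may be replaced by $\eta^{\frac32(d-1)}$, with $c$ depending also on $P_0$.
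\end{proposition}

\begin{proof}
Let $n=\lceil A\eta^{-2}|\log\eta|^2\rceil$, where $A$ is a large constant, and let $v$ be a lattice point nearest to $n\nu$. Since $\mu(\nu)=P_0\cdot\nu$,
\begin{equation}\label{eq:v}
 \mu(v)\le P_0\cdot v+C,\qquad P\cdot v-\mu(v)\ge\eta n-C .
\end{equation}

Let $G$ be the event of Lemma \ref{lem:shape} for the box $[-C_1n,C_1n]^d$. If $C_1$ is large, then on $G$ every boundary point $x$ of this box has $T(0,x)>T(0,v)$. A geodesic from $0$ to $v$ therefore exists and stays in the box. Let $\Gamma_0$ be this almost surely unique geodesic on $G$. Off $G$, let $\Gamma_0$ be a fixed path from $0$ to $v$ with at most $Cn$ edges, within bounded distance of the segment $[0,v]$.

Using the Cauchy--Schwarz inequality off $G$, we find
\[
 \E\tau(\Gamma_0)\le\mu(v)+C\sqrt n\log n.
\]
Let $k_0$ be the greatest length of a path $\gamma$ from $0$ with $N(\gamma)<|\gamma|/2$, or $0$ if there is none. It has finite mean by Lemma \ref{lem:peierls}, and $|\Gamma_0|\le k_0+2\tau(\Gamma_0)/m$. Hence $\E|\Gamma_0|\le Cn$. By \eqref{eq:v}, we may choose $A$ large and then $c_1$ small so that, for small $\eta$,
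\begin{equation}\label{eq:gain}
 \E\big[P\cdot v-\tau(\Gamma_0)-c_1\eta|\Gamma_0|\big]\ge\eta n/2 .
\end{equation}

The path $\Gamma_0$ lies in a deterministic set $U$ of at most $Cn^d$ vertices. If $P_0$ is round, with a ball of radius $r_0$, we can take a smaller set. Comparison of support functions gives $\mu(x)\ge P_0\cdot x+r_0(|x|-\nu\cdot x)$. On $G$, every $x\in\Gamma_0$ satisfies $\mu(x)+\mu(v-x)\le\mu(v)+C\sqrt n\log n$. Together with $\mu(v-x)\ge P_0\cdot(v-x)$ and \eqref{eq:v}, this yields $|x|-\nu\cdot x\le C\sqrt n\log n$, and hence
\[
 |x|^2-(\nu\cdot x)^2\le Cn^{3/2}\log n .
\]
In both cases, therefore, $|U|\le CnR^{d-1}$, where $R=\eta^{-2}|\log\eta|^2$ in general and $R=\eta^{-3/2}|\log\eta|^2$ at a round point.

For $z\in\Z^d$, let $\Gamma_z$ be the path from $z$ to $z+v$ given by the translated construction. Send a current of strength
\[
 j_0=\sigma_-f(c_1\eta)/|U|
\]
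along each $\Gamma_z$, and let $q$ be the sum. One path starts and one ends at each vertex, so $q$ is conserved. At most $|U|$ paths use any edge. Thus $|q_e|/\sigma_e\le f(c_1\eta)$, and $\sigma_eF^*(|q_e|/\sigma_e)\le c_1\eta|q_e|$.

Insert the restriction of $q$ to $\Lambda$ in \eqref{eq:dual}, and bound $|q_e|$ by $j_0$ times the number of paths through $e$. Taking expectations and letting $L\to\infty$, we obtain from stationarity and \eqref{eq:gain}
\[
 \Psi(P)\ge j_0\,\E\big[P\cdot v-\tau(\Gamma_0)-c_1\eta|\Gamma_0|\big]\ge c\,\eta f(c_1\eta)R^{1-d}. \qedhere
\]
\end{proof}

\section{Sparse channels and nonlinear onset}\label{sec:upper}

We now construct a pressure field that opens very few throats. The idea is to find a sparse set that every nearly optimal path visits a positive fraction of the time. The whole excess pressure can then be dropped across that set.

\subsection{Channel sites}

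Fix a nonempty set $H\subset\partial\Lambda$ and a function $h:H\to\R$, both deterministic. Let
\begin{equation}\label{eq:phi}
 \varphi(z)=\min_{x\in H}\big(h(x)+T_\Lambda(x,z)\big).
\end{equation}
The \emph{slack} of a path $\gamma$ in $\Lambda$ from $x$ to $z$ is
\[
 s(\gamma)=\tau(\gamma)-\big(\varphi(z)-\varphi(x)\big).
\]
It is nonnegative and additive along the path.

\begin{definition}[Channel sites]\label{def:channel}
Let $\eps>0$. A vertex $y\in\Lambda$ is a channel site if there is a path in $\Lambda$ from $y$ to $\partial\Lambda$ each of whose initial segments $\gamma'$ satisfies
\begin{equation}\label{eq:channel}
 \eps N(\gamma')-s(\gamma')\ge\eps|\gamma'|/4 .
\end{equation}
We denote by $S_\eps$ the set of edges of $\Lambda$ having a channel site as an endpoint.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $\gamma$ be a path in $\Lambda$ that ends on $\partial\Lambda$ and satisfies $N(\gamma)\ge|\gamma|/2$. Then
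\[
 s(\gamma)+\eps\,|\gamma\cap S_\eps|\ge\eps|\gamma|/4 .
\]
\end{lemma}

\begin{proof}
Let $\gamma_0,\dots,\gamma_n$ be the vertices of $\gamma$. Let $X_k$ be the value of $\eps N(\gamma')-s(\gamma')-\eps k/4$ on the initial segment $\gamma'$ with $k$ edges, and let $Y_k=\min_{k\le i\le n}X_i$. Then $Y$ is nondecreasing, $Y_0\le0$, and $Y_n=X_n\ge\eps n/4-s(\gamma)$.

Suppose that $Y_{k+1}>Y_k$. Then $Y_k=X_k$, so the remainder of $\gamma$ shows that $\gamma_k$ is a channel site. Moreover $Y_{k+1}-Y_k\le X_{k+1}-X_k\le\eps$. Summing the increments gives $Y_n-Y_0\le\eps|\gamma\cap S_\eps|$.
\end{proof}

The next theorem is the main estimate of the paper.

\begin{theorem}\label{thm:sparse}
For small $\eps$ and $L\ge\eps^{-2}$, uniformly in $H$ and $h$,
\[
 \E|S_\eps|\le C\big(\eps|\log\eps|\big)^{1-\frac1d}L^d .
\]
\end{theorem}

\begin{proof}
We first fix the scales. With $b$ as in \eqref{eq:b} and $m,C_0$ as in \eqref{eq:regular}, set
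\[
 \lambda=|\log\eps|,\qquad \theta=C_0\eps,\qquad V=\Big\lfloor\frac1{\eps^2\lambda}\Big\rfloor,\qquad c_2=\frac m{32bd}\,(512bd)^{1-d}.
\]
Let $\ell$ be the least positive multiple of $8$ with $c_2\eps^{d-1}\ell^d\ge V$, and let
\[
 r=\Big\lfloor\frac{\eps\ell}{256b}\Big\rfloor,\qquad \kappa=\big\lceil(1+6b/m)\ell\big\rceil .
\]
Up to constant factors,
\begin{equation}\label{eq:scales}
 r\asymp\eps\ell\asymp(\eps\lambda)^{-\frac1d},\qquad \frac\kappa V\asymp\frac\ell V\asymp(\eps\lambda)^{1-\frac1d}.
\end{equation}
We take $\eps$ so small that $\lambda>1$, $\theta\le1$, $\eps\le m/16$ and $\eps\ell/(512b)\le r\le\ell$.

At most $C\ell L^{d-1}\le C(\ell/V)L^d$ vertices lie within distance $2\ell$ of $\partial\Lambda$, and by \eqref{eq:scales} we may disregard them. Fix a vertex $y\in\Lambda$ at distance more than $2\ell$ from $\partial\Lambda$, and let $D=\{z:|z-y|_1\le2\ell\}$.

\medskip\noindent\emph{The forest.}
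We compute $\varphi$ by Dijkstra's algorithm, with a fixed rule for ties and for the order of the edges at a vertex. Initially each $x\in H$ has label $h(x)$, the other vertices have label $+\infty$, and no vertex is settled. At each step, the unsettled vertex $z$ with the least label is settled, and the weights of the edges from $z$ to its unsettled neighbors are revealed. If going through $z$ lowers the label of such a neighbor, that label is updated and $z$ becomes its parent.

Each edge is thus revealed once, when the first of its endpoints is settled. The final labels are the values of $\varphi$, and vertices are settled in nondecreasing order of these values. The parent relation defines a forest on $\Lambda$ with roots in $H$. We call a vertex \emph{red} if it is $y$ or a descendant of $y$. Its color is known when it is settled.

Let $\mathcal A_y$ be the set of configurations $(\xi_e)_{e\subset\Lambda}$ for which at least $V$ red vertices lie within $\kappa$ generations of $y$. A vertex has at most $\kappa+1$ ancestors within $\kappa$ generations, counting itself. Therefore
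\begin{equation}\label{eq:count}
 \sum_y\PP(\xi\in\mathcal A_y)\le\frac{\kappa+1}V\,|\Lambda| .
\end{equation}

\medskip\noindent\emph{The perturbed medium.}
Run the algorithm a second time, with the following change. An edge revealed upon settling one of the first $V$ red vertices of this run receives the value $\xi'_e=\xi_e-\theta$. Every other edge receives $\xi'_e=\xi_e$. The run uses the weights $\tau'_e=g(\xi'_e)\le\tau_e$, so it coincides with the ordinary run on the configuration $\xi'$. We claim that
\begin{equation}\label{eq:change}
 \PP(\xi'\in\mathcal A_y)\le C\big(\PP(\xi\in\mathcal A_y)+\eps\big).
\end{equation}

Let $e_1,e_2,\dots$ be the edges in the order of revelation, and let $\theta_i\in\{0,\theta\}$ be the shift applied to $e_i$. Both $e_i$ and $\theta_i$ are functions of $\xi'_{e_1},\dots,\xi'_{e_{i-1}}$. Given these values, $\xi'_{e_i}$ is normal with mean $-\theta_i$ and variance $1$. The law of $\xi'$ therefore has density
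\[
 Z=\exp\Big(-\sum_i\theta_i\xi_{e_i}-\frac12\sum_i\theta_i^2\Big)
\]
with respect to that of $\xi$, where now $e_i$ and $\theta_i$ are evaluated along the ordinary run on $\xi$. Replacing each $\theta_i$ by $\lambda\theta_i$ in this formula again gives a variable of mean one. Since $\sum_i\theta_i^2\le2dV\theta^2$, it follows that
\[
 \E Z^\lambda\le\exp\big(\lambda(\lambda-1)dV\theta^2\big)\le\exp\big(\lambda dC_0^2\big).
\]
By H\"older's inequality, $\PP(\xi'\in\mathcal A_y)\le C\,\PP(\xi\in\mathcal A_y)^{1-1/\lambda}$. Considering separately $t\ge\eps$ and $t<\eps$, we see that $t^{1-1/\lambda}\le3(t+\eps)$ for $t\in[0,1]$. This proves \eqref{eq:change}.

\medskip\noindent\emph{A likely event.}
Let $G_y$ be the event, defined in terms of $\xi$, that
\begin{itemize}
\item[(a)] every path $\gamma$ from $y$ with $|\gamma|\ge\ell$ has $N(\gamma)\ge|\gamma|/2$;
\item[(b)] $T_\Lambda(z,z')\le b(|z-z'|_1+r)$ for all $z,z'\in D$.
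\end{itemize}
By Lemma \ref{lem:peierls}, \eqref{eq:b} and \eqref{eq:scales}, we have $\PP(G_y^c)\le C3^{-\ell}+C\ell^{2d}e^{-r}\le\eps$ for small $\eps$. We will prove the inclusion
\begin{equation}\label{eq:inclusion}
 \{y\text{ is a channel site for }\xi\}\cap G_y\ \subset\ \{\xi'\in\mathcal A_y\}.
\end{equation}
Together with \eqref{eq:change}, it bounds the probability that $y$ is a channel site by $C(\PP(\xi\in\mathcal A_y)+\eps)$. The theorem then follows on summing over $y$ and using \eqref{eq:count} and \eqref{eq:scales}.

\medskip\noindent\emph{The lead of the red vertices.}
Assume that the event on the left of \eqref{eq:inclusion} occurs. From now on, colors and parents refer to the perturbed run, whose labels we denote by $\varphi'$. Regular edges and slack still refer to $\xi$. Define the \emph{lead}
\[
 \alpha(z)=\varphi(z)-\varphi'(z)\ge0 .
\]
An edge of the forest is revealed when its parent endpoint is settled. If $z$ is not red, or if $z=y$, no edge on the branch from the root to $z$ has been shifted, and so $\varphi(z)\le\varphi'(z)$. Hence
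\begin{equation}\label{eq:lead}
 \alpha(y)=0,\qquad\text{and every $z$ with $\alpha(z)>0$ is red.}
\end{equation}

Let $\mathcal R$ be the set of red vertices $z$ with $\varphi'(z)\le\varphi(y)+3b\ell$. The branch from $y$ to such a vertex has $\tau'$-weight at most $3b\ell$. If it has $k\ge\ell$ edges, its weight is at least $mk/2$, by (a) and \eqref{eq:regular}. Thus $\mathcal R$ lies within $\kappa$ generations of $y$, and it suffices to prove that $|\mathcal R|\ge V$.

Suppose that $|\mathcal R|<V$. Since vertices are settled in the order of their labels, every vertex of $\mathcal R$ is then among the first $V$ red vertices. By (b), every $z\in D$ has $\varphi'(z)\le\varphi(z)\le\varphi(y)+3b\ell$, so all red vertices of $D$ belong to $\mathcal R$. Consequently every edge revealed from a red vertex of $D$ is shifted.

\medskip\noindent\emph{Following the channel.}
The path of Definition \ref{def:channel} has more than $\ell$ edges. Let $y=\gamma_0,\dots,\gamma_\ell$ be its first vertices, and write $\gamma[i,k]$ for the segment from $\gamma_i$ to $\gamma_k$. We show by induction that, for $0\le k\le\ell$, the vertex $\gamma_k$ is red and
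\begin{equation}\label{eq:induction}
 \alpha(\gamma_k)\ge\eps N(\gamma[0,k])-s(\gamma[0,k])\ge\eps k/4 .
\end{equation}
The second inequality is \eqref{eq:channel}, and the case $k=0$ is clear. Assume the statement for some $k<\ell$, and let $e=\{\gamma_k,\gamma_{k+1}\}$. We claim that
\begin{equation}\label{eq:step}
 \varphi'(\gamma_{k+1})\le\varphi'(\gamma_k)+\tau_e-\eps\one_{\{e\text{ regular}\}} .
\end{equation}
If $\gamma_k$ is settled before $\gamma_{k+1}$, then $e$ is shifted, and \eqref{eq:step} follows from \eqref{eq:regular}. Otherwise $\varphi'(\gamma_{k+1})\le\varphi'(\gamma_k)$, and \eqref{eq:step} holds because $\tau_e\ge m\ge\eps$ on regular edges. We may rewrite \eqref{eq:step} as
\[
 \alpha(\gamma_{k+1})\ge\alpha(\gamma_k)+\eps\one_{\{e\text{ regular}\}}-s(\gamma[k,k+1]).
\]
This gives \eqref{eq:induction} for $k+1$, and $\gamma_{k+1}$ is red by \eqref{eq:lead}.

\medskip\noindent\emph{The red tube.}
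Let $\ell/8\le k\le\ell$ and $|z-\gamma_k|_1\le r$, so that $z\in D$. Both $\varphi$ and $\varphi'$ are $1$-Lipschitz for the metric $T_\Lambda$. By (b) and \eqref{eq:induction},
\[
 \alpha(z)\ge\alpha(\gamma_k)-2T_\Lambda(z,\gamma_k)\ge\frac{\eps\ell}{32}-4br>0 .
\]
Hence $\mathcal R$ contains the $r$-neighborhood of the segment $\tilde\gamma=\gamma[\ell/8,\ell]$.

It remains to bound the volume of this neighborhood from below. Condition \eqref{eq:channel} for $\gamma[0,\ell]$ gives $N(\gamma[0,\ell])\ge\ell/4$ and $s(\gamma[0,\ell])\le\eps\ell$. Thus $N(\tilde\gamma)\ge\ell/8$ and
\[
 \varphi(\gamma_\ell)-\varphi(\gamma_{\ell/8})=\tau(\tilde\gamma)-s(\tilde\gamma)\ge\frac{m\ell}8-\eps\ell\ge\frac{m\ell}{16}.
\]
By (b), $|\gamma_\ell-\gamma_{\ell/8}|_1\ge m\ell/(16b)-r\ge m\ell/(32b)$. The segment $\tilde\gamma$ therefore meets at least $m\ell/(32bd)$ distinct lattice hyperplanes orthogonal to one of the axes. In each of them, at least $(r/d)^{d-1}$ vertices are within $\ell^1$ distance $r$ of $\tilde\gamma$. We conclude that
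\[
 |\mathcal R|\ge\frac{m\ell}{32bd}\Big(\frac rd\Big)^{d-1}\ge c_2\eps^{d-1}\ell^d\ge V .
\]
This contradiction proves \eqref{eq:inclusion}, and with it the theorem.
\end{proof}

The proof uses no information on the shape of $K$ or on the wandering of the channels. The exponent comes from a simple balance. A shift of size $\eps$ can be afforded on about $\eps^{-2}$ edges, and over a length $\ell$ it produces a red tube of radius $\eps\ell$.

\subsection{Onset of the flow}

\begin{proposition}\label{prop:upper}
If $\delta>0$ is small and $\dist(P,K)\le\delta$, then
\[
 \Psi(P)\le C\,F(4\delta)\big(\delta|\log\delta|\big)^{1-\frac1d}.
\]
\end{proposition}

\begin{proof}
Choose $P_0\in K$ with $|P-P_0|\le\delta$. We take $\eps=4\delta$, $H=\partial\Lambda$ and $h(x)=P_0\cdot x$. Let $w=\lceil L^{2/3}\rceil$. By Lemmas \ref{lem:shape} and \ref{lem:peierls}, the following two properties hold with probability tending to one as $L\to\infty$:
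\begin{itemize}
\item[(i)] $T_\Lambda(x,z)\ge\mu(z-x)-w$ for all $x,z\in\Lambda$;
\item[(ii)] $N(\gamma)\ge|\gamma|/2$ for every path in $\Lambda$ with $|\gamma|\ge w$.
\end{itemize}
Assume that they hold. Since $P_0\in K$, (i) gives $P_0\cdot z-w\le\varphi(z)\le P_0\cdot z$ on $\partial\Lambda$. Let $B$ be the set of edges of $\Lambda$ with an endpoint within distance $w$ of $\partial\Lambda$, and raise the thresholds to
\[
 \tilde\tau_e=\tau_e+\eps\one_{S_\eps}(e)+(|P|+1)\one_B(e).
\]
We claim that every path $\gamma$ in $\Lambda$ from $x\in\partial\Lambda$ to $z\in\partial\Lambda$ satisfies
\begin{equation}\label{eq:blocked}
 \tilde\tau(\gamma)\ge P\cdot(z-x).
\end{equation}
This is clear if $\gamma\subset B$. Otherwise $\gamma$ has at least $w$ edges in $B$, and Lemma \ref{lem:ladder} applies by (ii). Then
\begin{align*}
 \tilde\tau(\gamma)&\ge\varphi(z)-\varphi(x)+s(\gamma)+\eps|\gamma\cap S_\eps|+w\\
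 &\ge P_0\cdot(z-x)+\delta|\gamma|\ \ge\ P\cdot(z-x).
\end{align*}

Let $\tilde T_\Lambda$ be the passage time for $\tilde\tau$, and set $u_z=\min_{x\in\partial\Lambda}(P\cdot x+\tilde T_\Lambda(x,z))$. By \eqref{eq:blocked}, $u_z=P\cdot z$ on $\partial\Lambda$. Moreover $|u_y-u_x|\le\tilde\tau_e$ on every edge $e=\{x,y\}$. Using $u$ in \eqref{eq:primal}, we obtain
\[
 M_L(P)\le\sigma_+F(\eps)|S_\eps|+\sigma_+F(|P|+2)|B| .
\]
Here $|B|=o(L^d)$. When (i) or (ii) fails, we use $M_L(P)\le CF(|P|)L^d$. We now take expectations, apply Theorem \ref{thm:sparse}, and let $L\to\infty$.
\end{proof}

We can now state and prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
The effective potential $\Psi$ vanishes exactly on $K$. If $\delta=\dist(P,K)$ is positive and small, every effective flux $Q\in\partial\Psi(P)$ satisfies
\begin{equation}\label{eq:main}
 c\,f(c\delta)\,\delta^{2(d-1)}|\log\delta|^{-2(d-1)}\ \le\ |Q|\ \le\ Cf(8\delta)\big(\delta|\log\delta|\big)^{1-\frac1d}.
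\end{equation}
Along almost every ray from the origin, the factor $\delta^{2(d-1)}$ may be replaced by $\delta^{\frac32(d-1)}$, with $c$ depending also on the ray.
\end{theorem}

\begin{proof}
Letting $\delta\to0$ in Proposition \ref{prop:upper} shows that $\Psi=0$ on $K$. For $P\notin K$, let $P_0$ be the nearest point of $K$. Then $\nu=(P-P_0)/\delta$ is an outer normal at $P_0$, and Proposition \ref{prop:lower} applies with $\eta=\delta$ when $\delta$ is small. Thus $\Psi>0$ just outside $K$, and hence everywhere outside $K$ by convexity. The subgradient inequality gives $\Psi(P)\le Q\cdot(P-P_0)\le\delta|Q|$, which proves the lower bound.

Almost every ray meets $\partial K$ at a round point $P_1$. Let $\nu$ be the normal there, and let $P=(1+t)P_1$. Then $\eta=(P-P_1)\cdot\nu=t\mu(\nu)$ satisfies $c\delta\le\eta\le\delta$. The second part of Proposition \ref{prop:lower} gives the improved bound.

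For the upper bound, let $P'=P+\delta Q/|Q|$. Then $\dist(P',K)\le2\delta$ and $\delta|Q|\le\Psi(P')$. We conclude by Proposition \ref{prop:upper} and the inequality $F(8\delta)\le8\delta f(8\delta)$.
\end{proof}

For a Herschel--Bulkley law $f(s)=s^a$, the ratio $|Q|/f(\delta)$ tends to zero uniformly along the yield surface $\partial K$. No positive permeability in \eqref{eq:classical} can therefore describe the onset, in any direction. For a Bingham fluid, every limit point $\beta$ of $\log|Q|/\log\delta$ as $\delta\to0$ satisfies
\[
 2-\frac1d\le\beta\le2d-1,\qquad\text{and}\qquad\beta\le\frac{3d-1}2\ \text{ along almost every ray.}
\]
In the plane this leaves the interval $[\frac32,\frac52]$ for almost every direction, and in three dimensions it gives $\beta\ge\frac53$. The lower bound on $\beta$ tends to the mean-field value $2$ as $d\to\infty$.

\section{Remarks on finite samples and on the exponent}\label{sec:finite}

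Simulations usually place the sample between two electrodes, and measure the pressure from the threshold of that particular sample. The upper bound holds in this setting too, without passing to a limit.

Let $H$ and $H'$ be the faces $\{x_1=0\}$ and $\{x_1=L\}$ of $\Lambda$. We impose $u=0$ on $H$ and $u=W$ on $H'$, and conservation at all other vertices. Let $I(W)$ be the total current from $H$ to $H'$. The threshold of the sample is the random variable $W_c=\min\{T_\Lambda(x,z):x\in H,\ z\in H'\}$.

\begin{proposition}\label{prop:finite}
For small $\delta>0$ and every $L\ge\delta^{-2}$,
\[
 \E\,I(W_c+\delta L)\le C\,L^{d-1}f(8\delta)\big(\delta|\log\delta|\big)^{1-\frac1d}.
\]
\end{proposition}

\begin{proof}
Let $M(W)\ge0$ be the minimum of the functional in \eqref{eq:primal} under the present boundary conditions. As in Lemma \ref{lem:dual}, $I(W)$ is a subgradient of the convex function $M$. With $W=W_c+2\delta L$, we thus have
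\[
 \delta L\,I(W_c+\delta L)\le M(W).
\]

Take $h=0$ in \eqref{eq:phi} and $\eps=8\delta$, so that $\varphi=0$ on $H$ and $\varphi\ge W_c$ on $H'$. Every path $\gamma$ from $H$ to $H'$ has at least $L$ edges. By Lemma \ref{lem:peierls}, all such paths satisfy $N(\gamma)\ge|\gamma|/2$, except on an event of probability at most $CL^d3^{-L}\le\delta$. Off that event, Lemma \ref{lem:ladder} shows that the thresholds $\tilde\tau=\tau+\eps\one_{S_\eps}$ satisfy $\tilde\tau(\gamma)\ge W_c+\eps L/4=W$. The $\tilde\tau$-distance from $H$, truncated at $W$, is then admissible and gives $M(W)\le\sigma_+F(\eps)|S_\eps|$.

On the exceptional event, the function $u_x=\min(\varphi(x),W_c)+2\delta x_1$ gives $M(W)\le CF(2\delta)L^d$. The result follows from Theorem \ref{thm:sparse} and $F(\eps)\le\eps f(\eps)$.
\end{proof}

We close with a heuristic, which plays no part in the proofs above. Suppose that geodesics of length $n$ wander by $n^\zeta$ and that their weights fluctuate by $n^\chi$. Keeping channels at mutual distance $n^\zeta$ should then cost $n^{\chi-1}$ per step, as for interacting lines in a random medium \cite{KN}. For disjoint paths in exactly solvable directed models, this counting is established in \cite{BGHH}. Equating the cost with $\delta$ suggests
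\[
 \beta=1+\frac{(d-1)\zeta}{1-\chi}
\]
for a Bingham fluid. The planar values $\chi=\frac13$ and $\zeta=\frac23$ give the exponent $2$ of \cite{RH}.

Our argument loses against this prediction in two places. It converts a lead $\alpha$ into a tube of radius proportional to $\alpha$, where the scaling suggests $\alpha^{\zeta/\chi}$. It also shifts all edges revealed from red vertices by the same amount, although few of them will belong to a channel. Determining the exact exponent for the networks considered here remains open.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AHRT}
{\sc N.~Abitbol, A.~Hansen, A.~Rosso, and L.~Talon}, {\em Flow of yield stress fluid in a percolating network}, arXiv:2603.16224, 2026.

\bibitem{AHH}
{\sc D.~Ahlberg, J.~Hanson, and C.~Hoffman}, {\em The number of geodesics in planar first-passage percolation grows sublinearly}, arXiv:2208.11576, 2022.

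\bibitem{AK}
{\sc M.~A. Akcoglu and U.~Krengel}, {\em Ergodic theorems for superadditive processes}, J. Reine Angew. Math., 323 (1981), pp.~53--67.

\bibitem{Alexander}
{\sc K.~S. Alexander}, {\em Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab., 25 (1997), pp.~30--55.

\bibitem{AP}
{\sc T.~Al-Fariss and K.~L. Pinder}, {\em Flow through porous media of a shear-thinning liquid with yield stress}, Can. J. Chem. Eng., 65 (1987), pp.~391--405.

\bibitem{ADH}
{\sc A.~Auffinger, M.~Damron, and J.~Hanson}, {\em 50 Years of First-Passage Percolation}, University Lecture Series 66, American Mathematical Society, 2017.

\bibitem{BGHH}
{\sc R.~Basu, S.~Ganguly, A.~Hammond, and M.~Hegde}, {\em Interlacing and scaling exponents for the geodesic watermelon in last passage percolation}, Comm. Math. Phys., 393 (2022), pp.~1241--1309.

\bibitem{BM}
{\sc A.~Bourgeat and A.~Mikeli\'c}, {\em A note on homogenization of Bingham flow through a porous medium}, J. Math. Pures Appl., 72 (1993), pp.~405--414.

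\bibitem{Chap1}
{\sc E.~Chaparian}, {\em Comprehensive Darcy-type law for viscoplastic fluids: Framework}, Phys. Rev. Fluids, 10 (2025), p.~093301.

\bibitem{Chap2}
{\sc E.~Chaparian}, {\em A comprehensive Darcy-type law for viscoplastic fluids: II. Rheology \& topology}, arXiv:2607.03812, 2026.

\bibitem{CCC}
{\sc T.~Chevalier, C.~Chevalier, X.~Clain, J.~C. Dupla, J.~Canou, S.~Rodts, and P.~Coussot}, {\em Darcy's law for yield stress fluid flowing through a porous medium}, J. Non-Newtonian Fluid Mech., 195 (2013), pp.~57--66.

\bibitem{DM}
{\sc G.~Dal~Maso and L.~Modica}, {\em Nonlinear stochastic homogenization and ergodic theory}, J. Reine Angew. Math., 368 (1986), pp.~28--42.

\bibitem{DEP}
{\sc B.~Dembin, D.~Elboim, and R.~Peled}, {\em Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation}, Geom. Funct. Anal., 34 (2024), pp.~733--797.

\bibitem{DMu}
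{\sc V.~Dewan and S.~Muirhead}, {\em Upper bounds on the one-arm exponent for dependent percolation models}, Probab. Theory Related Fields, 185 (2023), pp.~41--88.

\bibitem{HP}
{\sc O.~H\"aggstr\"om and R.~Pemantle}, {\em First passage percolation and a model for competing spatial growth}, J. Appl. Probab., 35 (1998), pp.~683--692.

\bibitem{KN}
{\sc M.~Kardar and D.~R. Nelson}, {\em Commensurate-incommensurate transitions with quenched random impurities}, Phys. Rev. Lett., 55 (1985), pp.~1157--1160.

\bibitem{Kesten}
{\sc H.~Kesten}, {\em On the speed of convergence in first-passage percolation}, Ann. Appl. Probab., 3 (1993), pp.~296--338.

\bibitem{LSP}
{\sc J.-L. Lions and E.~Sanchez-Palencia}, {\em \'Ecoulement d'un fluide viscoplastique de Bingham dans un milieu poreux}, J. Math. Pures Appl., 60 (1981), pp.~341--360.

\bibitem{LDRT}
{\sc C.~Liu, A.~De~Luca, A.~Rosso, and L.~Talon}, {\em Darcy's law for yield stress fluids}, Phys. Rev. Lett., 122 (2019), p.~245502.

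\bibitem{McMullen}
{\sc P.~McMullen}, {\em On the inner parallel body of a convex body}, Israel J. Math., 19 (1974), pp.~217--219.

\bibitem{Newman}
{\sc C.~M. Newman}, {\em Another critical exponent inequality for percolation: $\beta\ge2/\delta$}, J. Stat. Phys., 47 (1987), pp.~695--699.

\bibitem{NP}
{\sc C.~M. Newman and M.~S.~T. Piza}, {\em Divergence of shape fluctuations in two dimensions}, Ann. Probab., 23 (1995), pp.~977--1005.

\bibitem{OpenAI}
{\sc OpenAI}, {\em No bigeodesics in planar first-passage percolation}, preprint, github.com/openai/math, 2026.

\bibitem{Pascal}
{\sc H.~Pascal}, {\em Nonsteady flow through porous media in the presence of a threshold gradient}, Acta Mech., 39 (1981), pp.~207--224.

\bibitem{RH}
{\sc S.~Roux and H.~J. Herrmann}, {\em Disorder-induced nonlinear conductivity}, Europhys. Lett., 4 (1987), pp.~1227--1231.

\bibitem{Tree}
{\sc V.~M. Schimmenti, F.~Lanza, A.~Hansen, S.~Franz, A.~Rosso, L.~Talon, and A.~De~Luca}, {\em Darcy's law of yield stress fluids on a treelike network}, Phys. Rev. E, 108 (2023), p.~L023102.

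\bibitem{SH}
{\sc S.~Sinha and A.~Hansen}, {\em Effective rheology of immiscible two-phase flow in porous media}, Europhys. Lett., 99 (2012), p.~44004.

\bibitem{TB}
{\sc L.~Talon and D.~Bauer}, {\em On the determination of a generalized Darcy equation for yield-stress fluid in porous media using a Lattice-Boltzmann TRT scheme}, Eur. Phys. J. E, 36 (2013), p.~139.

\bibitem{WA}
{\sc J.~Wehr and M.~Aizenman}, {\em Fluctuations of extensive functions of quenched random couplings}, J. Stat. Phys., 60 (1990), pp.~287--306.

\end{thebibliography}

\end{document}
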